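\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\setlist[enumerate]{noitemsep,topsep=\smallskipamount}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\size}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\solve}{\mathsf{solve}}
\let\leq\leqslant
\let\geq\geqslant

\title{A Simple Algorithm for Approximating Pathwidth\\in Graphs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Groenland, Joret, Nadara, and Walczak showed that a tree decomposition of width at most $t-1$ can be turned in polynomial time into a path decomposition of width at most $th+1$, for some $h$ that is certified to be a lower bound on the pathwidth.
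We give a short proof of their theorem, with the same bound and the same certificate.

The algorithm is a plain recursion on $h$.
A search along heavy paths of the decomposition tree lets a call on $n$ vertices get by with recursive calls on at most $5n$ vertices in total.
Since a certificate for $h$ needs $3^h$ vertices, the accumulated overhead $5^h$ is at most $n^{3/2}$.
\end{abstract}

\section{Introduction}

Computing the treewidth $\tw(G)$ or the pathwidth $\pw(G)$ of a graph $G$ is NP-hard~\cite{ACP87}.
Treewidth can be approximated in polynomial time within a factor of $O(\sqrt{\log\tw(G)})$, by a result of Feige, Hajiaghayi, and Lee~\cite{FHL08}.
For pathwidth on $n$-vertex graphs, Anand~\cite{Anand26} recently obtained the ratio $O(\log n)$, improving on Bansal, Katzelnick, and Schwartz~\cite{BKS24}.
Small treewidth does not make the exact problem easy: pathwidth is W[1]-hard when parameterized by treewidth~\cite{Jacobsen26}.
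It does allow a good approximation, as Groenland, Joret, Nadara, and Walczak~\cite{GJNW23} discovered.

Their lower bounds on pathwidth come from the following graph classes.
The class $\calT_0$ consists of all connected graphs.
A connected graph $G$ is in $\calT_{h+1}$ if it has pairwise disjoint vertex sets $V_1,V_2,V_3$, each inducing a graph in $\calT_h$, such that every two of these sets are joined in $G$ by a path that misses the remaining one.
Membership in $\calT_h$ forces pathwidth at least $h$ (Lemma~\ref{lem:lower}).
The sets $V_1,V_2,V_3$ from all levels of the definition form a \emph{$\calT_h$-witness}.
The main result of~\cite{GJNW23}, stated there as Theorems~1.2 and~4.1, is as follows.

\begin{theorem}
\label{thm:main}
Given a connected graph $G$ and a tree decomposition of $G$ of width at most $t-1$, one can find in polynomial time an integer $h\geq 0$ with $G\in\calT_h$, together with
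\begin{enumerate}[label=\upshape(\arabic*)]
\item a path decomposition of $G$ of width at most $th+1$,
\item a $\calT_h$-witness for $G$, and
\item a subgraph of $G$ that is a subdivision of a complete binary tree of height $h$.
\end{enumerate}
\end{theorem}

Running this algorithm on every component, with a tree decomposition supplied by~\cite{FHL08} if none is given, yields their approximation result.

\begin{corollary}
\label{cor:approx}
Given a graph $G$ and a tree decomposition of width $t'$, one can find a path decomposition of $G$ of width at most $(t'+1)\pw(G)+1$ in polynomial time.
Consequently, pathwidth has a polynomial-time $O(\tw(G)\sqrt{\log\tw(G)})$-approximation algorithm.
\end{corollary}

The purpose of this paper is to give a simple proof of Theorem~\ref{thm:main}.
The starting point is the short non-algorithmic argument in \cite[Section~3]{GJNW23}, which settled a conjecture of Kawarabayashi and Rossman~\cite{KR22}.
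In a suitably connected tree decomposition, either three disjoint branches contain graphs from $\calT_h$, and then $G\in\calT_{h+1}$, or there is a path in the tree such that no branch hanging off it contains such a graph, and then induction applies.
This parallels the characterization of the pathwidth of trees due to Scheffler~\cite{Scheffler89} and to Ellis, Sudborough, and Turner~\cite{EST94}.
Examining every branch recursively, however, only gives a running time bound of $n^{O(\log n)}$.
The algorithm in \cite[Section~4]{GJNW23} therefore takes a different and much longer route.
It uses memoization and a delicate choice of subgraphs to recurse on, so that only $O(n\log n)$ distinct subproblems ever arise.
We are not aware of another proof of Theorem~\ref{thm:main}.

We show that the short argument can be run directly, because few branches need to be examined.
The new ingredient is Lemma~\ref{lem:search}, which finds the three branches or the path while examining branches with at most $5n$ vertices in total.
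A constant-factor loss per level is affordable, as there are only about $\log_3n$ levels.
No memoization is needed, and we never have to understand how different subproblems overlap.
The price is a larger polynomial: the algorithm makes $O(n^{5/2})$ calls.

The other ingredients are known, and we prove all of them so that the paper is self-contained.
The three lemmas in Section~\ref{sec:prelim} and their proofs are essentially those of \cite[Section~2]{GJNW23}.
Connected tree decompositions and their polynomial-time construction (Lemma~\ref{lem:connected}) are due to Fraigniaud and Nisse~\cite{FN06}; see also \cite[Lemma~3.2]{GJNW23}.
The proof of Lemma~\ref{lem:search} uses the halving property of heavy paths, familiar from Sleator and Tarjan~\cite{ST83}, in two sweeps like those of the folklore algorithm for a longest path in a tree.

\section{Preliminaries and Tools}
\label{sec:prelim}

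\subsection{Basic Definitions}

All graphs are finite and simple, and connected graphs are non-empty.
The \emph{height} of a complete binary tree is the number of edges on a root-to-leaf path.
A \emph{tree decomposition} $(T,\{B_x\}_{x\in V(T)})$ of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree $T$, so that every edge of $G$ lies within a bag and, for every vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree.
It follows that the nodes whose bags meet a given connected subgraph of $G$ also form a subtree.
The \emph{width} of the decomposition is $\max_x\size{B_x}-1$, and its \emph{size} is $\sum_x\size{B_x}$.
If $T$ is a path, we speak of a \emph{path decomposition} and view it as a sequence of bags.
The least possible widths are $\tw(G)$ and $\pw(G)$, respectively.
Intersecting all bags with the vertex set of a subgraph \emph{restricts} the decomposition to that subgraph.

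A \emph{branch} of $T$ is a component $S$ of $T-e$ for some edge $e$, and its \emph{root} is the end of $e$ in $S$.
The other component, denoted by $T-S$, is a branch too.
For a subtree $S$ of $T$, let
\[G_S=G\Bigl[\,\bigcup_{x\in V(S)}B_x\Bigr]\qquad\text{and}\qquad V_S=V(G)\setminus\bigcup_{x\notin V(S)}B_x.\]
Thus $V_S$ consists of the vertices that occur only in bags of $S$.
Disjoint subtrees have disjoint sets $V_S$, and $S'\subseteq S$ implies $V_{S'}\subseteq V_S$.
For every branch $S$, we have $G-V_S=G_{T-S}$.

\subsection{Witnesses for Large Pathwidth}

Formally, a $\calT_0$-witness for a connected graph $G$ is just the set $V(G)$.
A $\calT_{h+1}$-witness consists of $V(G)$ and $\calT_h$-witnesses for $G[V_1],G[V_2],G[V_3]$, with $V_1,V_2,V_3$ as in the definition of $\calT_{h+1}$.
By induction,
\begin{equation}
\label{eq:order}
G\in\calT_h\quad\text{implies}\quad\size{V(G)}\geq 3^h.
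\end{equation}
In particular, a witness for $G$ consists of $O(\size{V(G)})$ sets.

\begin{lemma}
\label{lem:lower}
Every graph $G\in\calT_h$ satisfies $\pw(G)\geq h$.
\end{lemma}

\begin{proof}
We may assume $h\geq 1$.
Take $V_1,V_2,V_3$ from the definition of $\calT_h$ and any path decomposition of $G$.
By induction, some bag $X_i$ has at least $h$ vertices of $V_i$, for $i=1,2,3$.
By symmetry, let $X_2$ lie between $X_1$ and $X_3$, possibly coinciding with them.
One component of $G-V_2$ contains both $V_1$ and $V_3$.
It meets $X_1$ and $X_3$, so it meets $X_2$, which gives $\size{X_2}\geq h+1$.
\end{proof}

\begin{lemma}
\label{lem:binary}
Given a graph $G$ and a $\calT_h$-witness for $G$, one can find in polynomial time a subdivision of a complete binary tree of height $h$ in $G$.
\end{lemma}

\begin{proof}
For any prescribed vertex $v$, we construct such a subdivision $F$ and a path $P$ from $v$ to the root of $F$ that is otherwise disjoint from $F$.
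For $h=0$, both consist of $v$ alone.

For $h\geq 1$, number the sets $V_1,V_2,V_3$ of the witness so that a shortest path from $v$ to their union ends in $V_3$.
Then $v$ and $V_3$ lie in one component $K$ of $G-(V_1\cup V_2)$.
For $i=1,2$, there is a path from $V_3$ to $V_i$ that misses $V_{3-i}$, so some $v_i\in V_i$ has a neighbor in $K$.
Let $M$ be a path from $v_1$ to $v_2$ whose interior is non-empty and lies in $K$.
Let $P$ be a shortest path in $K$ from $v$ to the interior of $M$, and let $r$ be its last vertex.
Recursion on $G[V_i]$ and $v_i$ gives $F_i$ and $P_i$ for $i=1,2$.
Now $F=M\cup P_1\cup F_1\cup P_2\cup F_2$, rooted at $r$, and $P$ are as required.
There is at most one call for each set of the witness.
\end{proof}

\subsection{Combining Path Decompositions}

\begin{lemma}
\label{lem:combine}
Let $(T,\{B_x\}_{x\in V(T)})$ be a tree decomposition of $G$ of width at most $t-1$, let $Q$ be a path in $T$, and let $\ell\geq 0$.
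Suppose that for each component $S$ of $T-V(Q)$, we are given a path decomposition of width at most $\ell$ of every component of $G[V_S]$.
Then we can find a path decomposition of $G$ of width at most $\ell+t$ in polynomial time.
\end{lemma}

\begin{proof}
For each node $q$ of $Q$, form a \emph{block} of bags as follows.
Start with one empty bag, append the given decompositions for all components $S$ of $T-V(Q)$ adjacent to $q$, and add $B_q$ to every bag.
Concatenate the blocks in the order of $Q$.
Each bag has at most $\ell+1+t$ vertices.

A vertex $v$ that occurs in a bag of $Q$ fills the blocks of the nodes $q$ with $v\in B_q$, which are consecutive, and occurs nowhere else.
Any other vertex lies in exactly one of the sets $V_S$, so it occurs in exactly one of the given decompositions.
Hence every vertex occupies a non-empty interval of bags.
Finally, consider an edge $uv$ with $u,v\in B_x$.
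If $x$ is on $Q$, the edge lies in the block of $x$.
Otherwise $x$ is in a component $S$ adjacent to some node $q$ of $Q$, and $u,v\in V_S\cup B_q$.
If both ends are in $V_S$, the edge lies in a bag of a given decomposition.
If not, one end fills the block of $q$ and the other occurs in that block.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We prove the following statement, in which $h$ is a part of the input, and deduce Theorem~\ref{thm:main} from it at the end of the section.

\begin{theorem}
\label{thm:solve}
There is an algorithm which takes a connected graph $G$, a tree decomposition of $G$ of width at most $t-1$, and an integer $h\geq 0$, and returns either a path decomposition of $G$ of width at most $th+1$ or a $\calT_{h+1}$-witness for $G$.
Its running time is at most $5^h$ times a fixed polynomial in the length of the input.
\end{theorem}

Together with Lemma~\ref{lem:binary}, this also recovers \cite[Theorem~1.1]{GJNW23}: if $\tw(G)\leq t-1$ and $\pw(G)>th+1$, then some component of $G$ contains a subdivision of a complete binary tree of height $h+1$.

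\subsection{Connected Tree Decompositions}

Call a tree decomposition of $G$ \emph{connected} if $G_S$ is connected for every branch $S$.
The individual bags need not induce connected subgraphs.

\begin{lemma}
\label{lem:connected}
A tree decomposition of a connected graph $G$ can be turned in polynomial time into a connected one with no empty bags, without increasing the width or the size.
\end{lemma}

\begin{proof}
As $G$ is connected, the nodes with non-empty bags form a subtree, and we discard all other nodes.
Suppose that $G_S$ is disconnected for some branch $S$.
Let $x$ be the root of $S$, and let $y$ be the neighbor of $x$ outside $S$.
Every component $C$ of $G_S$ has a vertex adjacent to a vertex outside $G_S$.
That vertex of $C$ occurs in bags both inside and outside $S$, so it is in $B_x$.
Hence the nodes of $S$ whose bags meet $C$ form a subtree $S_C$ containing $x$.

Replace $S$ by disjoint copies of the trees $S_C$, one for each component $C$.
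In the copy of $S_C$, intersect all bags with $V(C)$, and join the copy of $x$ to $y$.
This is again a tree decomposition: a vertex of $C$ moves from its nodes in $S$ to their copies in $S_C$, and an edge within a bag of $S$ has both ends in the same $C$.

The operation partitions each bag of $S$ into non-empty parts, and $B_x$ into at least two.
So the size stays the same, the width does not increase, and the number of nodes grows.
As the number of nodes cannot exceed the size, repeating the operation leads to a connected decomposition after polynomially many steps.
\end{proof}

\subsection{Searching the Tree}

Fix a tree decomposition $(T,\{B_x\}_{x\in V(T)})$ of an $n$-vertex graph.
Suppose that every branch is labeled \emph{hard} or \emph{easy}, in a completely arbitrary way.
We can learn the label of a branch $S$ by a \emph{test}, whose \emph{cost} is $\size{V_S}$.

\begin{lemma}
\label{lem:search}
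With tests of total cost at most $5n$ and polynomial time besides, one can find either
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{out:path} a path $Q$ in $T$ such that all components of $T-V(Q)$ have been tested and are easy, or
\item\label{out:three} three pairwise disjoint branches that have been tested and are hard.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a branch, or $T$ itself with an arbitrary root.
A \emph{descent} from $R$ starts with $S=R$ and repeats the following round.
\begin{quote}
Walk down from the root of $S$, always entering a child whose subtree $D$ has the largest $\size{V_D}$, until there is no child.
Let $P$ be the path traversed.
Test all components of $S-V(P)$, each of which is a branch of $T$.
If all are easy, return $(S,P)$.
Otherwise, replace $S$ by a hard one.
\end{quote}
There are at most $\size{V(T)}$ rounds, as $S$ shrinks in each round but the last.
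The returned $S$ is contained in $R$, and it has been found hard unless $S=R$.

The branches tested in one round are disjoint subtrees of $S$, so the round costs at most $\size{V_S}$.
Each tested branch $D$ has a sibling $D'$, the one entered by $P$, with $\size{V_{D'}}\geq\size{V_D}$.
Hence $\size{V_D}\leq\size{V_S}/2$.
So $\size{V_S}$ at least halves from one round to the next, and the whole descent costs at most $n+n/2+n/4+\cdots\leq 2n$.

The search has three steps.
\begin{enumerate}[label=\arabic*.]
\item Descend from $T$, obtaining $(S_1,P_1)$.
If $S_1=T$, then $Q=P_1$ satisfies~\ref{out:path}, and we stop.
Otherwise, $S_1$ is a hard branch.
\item Descend from the branch $T-S_1$, obtaining $(S_2,P_2)$.
\item Let $Q$ be the union of $P_1$, $P_2$, and the path in $T$ between the roots of $S_1$ and $S_2$.
Test all components of $T-V(Q)$ that are disjoint from $S_1\cup S_2$.
\end{enumerate}
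The branches $S_1$ and $S_2$ are disjoint, and each $S_i$ is attached to the rest of $T$ only at its root, which is an end of $P_i$.
Therefore, $Q$ is a path, and the components of $T-V(Q)$ not tested in step~3 are those of $S_1-V(P_1)$ and $S_2-V(P_2)$, which have been found easy.
If step~3 finds no hard branch, we have~\ref{out:path}.
If it finds a hard branch $S_3$, then $S_2\neq T-S_1$, so $S_2$ has been found hard, and $S_1,S_2,S_3$ satisfy~\ref{out:three}.
The branches tested in step~3 are pairwise disjoint, so the total cost is at most $2n+2n+n$.
\end{proof}

\subsection{Main Procedure}

We now describe the algorithm of Theorem~\ref{thm:solve}, and we verify its output by induction on $h$.
We denote it by $\solve(G,h)$, leaving the tree decomposition implicit.

Let $h=0$.
If $G$ is a path, return a path decomposition of width at most $1$.
Otherwise, $G$ has a vertex with three neighbors or $G$ is a cycle.
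Those three neighbors, or any three vertices of the cycle, serve as one-element sets $V_1,V_2,V_3$ of a $\calT_1$-witness, which we return.

Let $h\geq 1$.
Make the tree decomposition connected by Lemma~\ref{lem:connected}, and run the search of Lemma~\ref{lem:search} on it.
To test a branch $S$, call $\solve(C,h-1)$ for every component $C$ of $G[V_S]$, with the current tree decomposition restricted to $C$.
The branch is hard if at least one of these calls returns a $\calT_h$-witness, and it is easy otherwise.

If the search ends with~\ref{out:path}, then the tests have provided the path decompositions required by Lemma~\ref{lem:combine}, with $\ell=t(h-1)+1$.
Return the resulting path decomposition of $G$, which has width at most $th+1$.

If it ends with~\ref{out:three}, then we have disjoint branches $S_1,S_2,S_3$ and, for each $i$, a $\calT_h$-witness for a component $C_i$ of $G[V_{S_i}]$.
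The graph $G-V_{S_i}=G_{T-S_i}$ is connected, it misses $C_i$, and it contains the other two of $C_1,C_2,C_3$.
Hence the three witnesses and $V(G)$ form a $\calT_{h+1}$-witness for $G$, which we return.

\subsection{Complexity Analysis}

Let $n=\size{V(G)}$.
By Lemma~\ref{lem:search}, a call on a graph with $m$ vertices makes its direct recursive calls on graphs with at most $5m$ vertices in total.
So in $\solve(G,h)$, the graphs at recursion depth $d$ have at most $5^dn$ vertices in total.
These graphs are non-empty and $d\leq h$, so there are $O(5^hn)$ calls.

Each call takes polynomial time apart from its recursive calls, because the objects it handles stay small.
Indeed, neither restriction nor Lemma~\ref{lem:connected} increases the size of a tree decomposition, and this size bounds the number of nodes once the empty bags are gone.
Witnesses consist of $O(n)$ sets.
Before returning a path decomposition, we repeatedly delete a bag contained in an adjacent one.
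Afterwards every bag introduces a new vertex, so at most $n$ bags remain.
This proves Theorem~\ref{thm:solve}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\solve(G,h)$ for $h=0,1,2,\ldots$ until it returns a path decomposition.
Whenever a run starts, we hold a $\calT_h$-witness for $G$: the trivial one if $h=0$, and the output of the previous run otherwise.
By~\eqref{eq:order}, this implies $3^h\leq n$.
Thus there are at most $1+\log_3n$ runs, and each takes polynomial time, because
\[5^h\leq(3^h)^{3/2}\leq n^{3/2}.\]
After the last run, we have both a $\calT_h$-witness and a path decomposition of width at most $th+1$.
Lemma~\ref{lem:binary} turns the witness into a subdivision of a complete binary tree of height $h$.
\end{proof}

\section{Open Problem}

The bound $th+1$ cannot be improved by more than a constant factor \cite[Section~5]{GJNW23}, but there is room in the running time.
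The constant $5$ of Lemma~\ref{lem:search} enters our exponent as $\log_35$, so no constant larger than $1$ would make this analysis near-linear.
Given a tree decomposition with $O(n)$ nodes, can the output of Theorem~\ref{thm:main} be computed in time $n\cdot(t\log n)^{O(1)}$?

\end{document}
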